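\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\KK}{\mathbf K}
\newcommand{\EE}{\mathbf E}
\allowdisplaybreaks

\title{\bf\boldmath CLOSED FORMS FOR HIGGS-STRAHLUNG\\
AND VECTOR BOSON FUSION\\ IN $e^+e^-$ COLLISIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Born cross section for $e^+e^-\to H\bar\nu\nu$ is known analytically
as a distribution in the energy and the polar angle of the Higgs boson.
We carry out the integrations that are usually done numerically. The total
$WW$ fusion cross section is obtained in logarithms, dilogarithms and
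trilogarithms, for all energies and masses. The recoil-mass spectrum,
including the interference with Higgs-strahlung and any cut on the polar
angle, is expressed by two elliptic functions of dilogarithmic type, for
which geometrically convergent series are given. The total interference
term, at finite $Z$ width, is reduced to a single integral of dilogarithms.
The results extend to $ZZ$ fusion and to polarized beams.
\end{abstract}

\paragraph{1.}
A central task of future lepton colliders is to measure the couplings of
the Higgs boson to $W$ and $Z$ bosons. Both couplings enter the final state
$H+\mbox{neutrinos}$, which is reached in two ways:
\begin{equation}
\begin{array}{ll}
\mbox{Higgs-strahlung:} & e^+e^-\to HZ\to H\bar\nu\nu ,\\[1mm]
\mbox{$WW$ fusion:} & e^+e^-\to H\bar\nu_e\nu_e .
\end{array}
\end{equation}
The two mechanisms are distinguished mainly by the mass recoiling against
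the Higgs boson. Their interference~\cite{JP} must be included at the
accuracy of a Higgs factory~\cite{Zhang}.

Altarelli, Mele and Pitolli~\cite{AMP} found the distribution in the Higgs
energy and angle for fusion. Kilian, Kr\"amer and Zerwas completed it by
the interference term~\cite{KKZ} and treated $He^+e^-$ in the same
way~\cite{KKZ2}. These remain the standard analytic
results~\cite{Djouadi}. They leave one numerical integration for the
recoil-mass spectrum and two for the total rates. The other exact
representations known to us, the compact fusion formula of
Ref.~\cite{LC500} and the vector boson luminosities of Kuss and
Spiesberger~\cite{KS}, are double integrals as well. The one-loop
corrections are known and are integrated numerically~\cite{NLO}.

In this note we perform both integrations for fusion, Eq.~(\ref{Fplus}),
and the angular integration for all terms of the cross section,
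Eqs.~(\ref{barS})--(\ref{I2}). To our knowledge neither closed form has
been given before. One integration remains in the total interference term,
Eq.~(\ref{Ztot}). As in Ref.~\cite{KKZ}, we work at tree level with
massless leptons and a constant $Z$ width, above the $Z$ resonance.

\paragraph{2.}
We use units $m_W=1$ and write $h=m_H^2$ and $z=m_Z^2-im_Z\Gamma_Z$. For
$e^-(p_1)e^+(p_2)\to\nu(k_1)\bar\nu(k_2)H$ let
\begin{gather*}
T_i=2p_i\cdot k_i,\qquad U_1=2p_1\cdot k_2,\qquad U_2=2p_2\cdot k_1,
\qquad s_i=T_i+U_i,\\
D_i=1+T_i,\qquad A_i=1+s_i,\qquad X=A_1A_2,\qquad n=s\,s_\nu .
\end{gather*}
Here $s_\nu=s_1+s_2-s+h$ is the recoil mass squared. In terms of the energy,
momentum and angle of the Higgs boson,
$s_{1,2}=\sqrt s\,(\sqrt s-E_H\pm p\cos\theta)$. The physical region is
\begin{equation}\label{region}
s_\nu\ge0,\qquad (s-s_1)(s-s_2)\ge hs,\qquad s_i<s .
\end{equation}
In this notation the result of Ref.~\cite{KKZ} reads
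\begin{equation}\label{start}
\frac{d\sigma}{ds_1\,ds_2}=\frac{\sigma_0}{s^2}
\left[G_++\eta_I\re\frac{G_I}{s_\nu-z}
+\eta_S\frac{G_S}{|s_\nu-z|^2}\right],
\qquad \sigma_0=\frac{G_F^3m_W^4}{4\sqrt2\,\pi^3},
\end{equation}
with $g_L=-\frac12+\sin^2\theta_W$, $g_R=\sin^2\theta_W$ and
\[
\eta_I=\frac{2g_Lm_Z^4}{s-m_Z^2},\qquad
\eta_S=\frac{3(g_L^2+g_R^2)\,m_Z^8}{(s-m_Z^2)^2}.
\]
The functions $G$ are averages over the direction of the neutrino in the
rest frame of the pair:
\begin{equation}\label{averages}
G_+=\Big\langle\frac{U_1U_2}{D_1^2D_2^2}\Big\rangle,\quad
G_-=\Big\langle\frac{n}{D_1^2D_2^2}\Big\rangle,\quad
G_I=\Big\langle\frac{U_1U_2}{D_1D_2}\Big\rangle,\quad
G_S=\langle U_1U_2\rangle=\frac{n+s_1s_2}{6}.
\end{equation}
We have added the second helicity structure $G_-$, which occurs in $ZZ$
fusion. The standard angular integral of two propagators is
\begin{equation}\label{Phi}
\Phi=\Big\langle\frac1{D_1D_2}\Big\rangle=\frac{L}{\sqrt\kappa},\qquad
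L=\log\frac{v+\sqrt\kappa}{v-\sqrt\kappa},\qquad
v=X+1-n,\qquad \kappa=v^2-4X .
\end{equation}
Since $U_i=A_i-D_i$, it gives
\begin{equation}\label{GI}
G_I=1+X\Phi-\frac{A_1}{s_1}\log A_1-\frac{A_2}{s_2}\log A_2 .
\end{equation}

\paragraph{3.}
We begin with the total fusion cross section. Put
$F_\pm=s^{-2}\int ds_1\,ds_2\,G_\pm$, so that $\sigma_{WW}=\sigma_0F_+$.
For $t\ge h$ we use the abbreviations
\begin{gather*}
a=t+1,\qquad D=t+1-h,\qquad \Delta=a^2-ht=a+tD=aD+h,\\
\ell=\log D,\qquad \lambda=\log(t/h),\qquad \Lambda=2\ell+\lambda .
\end{gather*}
A dot denotes $d/dt$, so that $\dot\Delta=2t+2-h$. With all functions
evaluated at $t=s$, the result is
\begin{align}
F_+&=\frac{\Delta\,C+(s+1)K-h(s-1)J+M}{s^2}
+\frac{2h\lambda}{s}-2\Big(1-\frac hs\Big),\label{Fplus}\\
F_-&=C+\frac1s\Big[K-hJ+2\ell+h\lambda-\frac{h\Lambda}{\Delta}\Big]
-2\Big(1-\frac hs\Big),\label{Fminus}
\end{align}
where
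\begin{align}
C&=\frac1{4-h}\Big[2\ell+(2-h)\lambda-2J
-\frac{\Lambda\dot\Delta}{\Delta}\Big],\label{C}\\
K&=\ell\log\frac\Delta a-\Li_2\frac{aD}{\Delta}+\Li_2\frac a\Delta
+\Li_2\frac Da-\Li_2\frac1a ,\label{K}\\
J&=\frac1{\omega_+-\omega_-}\sum_\pm\pm
\big[f_2(x_1,\omega_\pm^2)+2f_2(x_2,\omega_\pm^{-1})\big],\label{J}\\
M&=\lambda K-\sum_\pm\big[2f_3(x_1,\omega_\pm^2)+f_3(x_2,\omega_\pm^{-1})
-f_3(x_3,\omega_\pm^{-3})\big]\nonumber\\
&\quad+3f_3(x_1,-h)+f_3(x_2,-h^{-1})-f_3(x_3,h^{-2})-f_3(x_3,h^{-1}).
\label{M}
\end{align}
The arguments are $x_1=t/h$, $x_2=D$, $x_3=hD/t$, and $\omega_\pm$ are the
roots of $\omega^2+h\omega+h=0$. The functions
$f_j(x,\zeta)=\int_1^x\log^{j-1}\!u\;d\log(1-\zeta u)$ are
\begin{align*}
f_2&=\log x\,\log(1-\zeta x)+\Li_2(\zeta x)-\Li_2(\zeta),\\
f_3&=\log^2\!x\,\log(1-\zeta x)+2\log x\,\Li_2(\zeta x)
-2\Li_3(\zeta x)+2\Li_3(\zeta).
\end{align*}
Principal branches are meant, and for real $\zeta$ the real part is taken.
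For $1<h<4$, which includes the observed Higgs mass, no argument lies on a
cut. The cases $h=1$ and $h=4$ are obtained as limits.

To derive these formulae we use the variables $T_1$, $T_2$ and $t=s-U_2$,
as in Ref.~\cite{KS} and in the two-photon work on which it builds. The new
step is to integrate over both virtualities first. What is left turns out
to be a total derivative in $t$.

The momentum $Q=p_1+p_2-k_1$ of the $H\bar\nu$ system obeys $Q^2=t-T_1$,
$2p_2\cdot Q=t$ and $2p_1\cdot Q=s-T_1$. We have
$d^3k_1/2k_1^0=\pi\,dt\,dT_1/2s$. The two-body phase space of $Q$ is
$dT_2/(8\pi t)$ times the average over the azimuth of $k_2$ around $p_2$,
with $0\le T_2\le t(1-h/Q^2)$. On the other hand
$d^3p_H/2E_H=\pi\,ds_1ds_2/2s$, and the neutrino pair has phase space
$1/8\pi$. Hence
\begin{equation}\label{measure}
\int ds_1\,ds_2\,\langle O\rangle
=\int_h^s\frac{dt}{t}\int_{\mathcal R(t)}dT_1\,dT_2\,
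\langle O\rangle_{\rm az},
\end{equation}
where $\mathcal R(t)$ is the region $0\le T_i<t$, $(t-T_1)(t-T_2)\ge ht$.

The vector $\langle k_2\rangle_{\rm az}$ is a combination of $Q$ and $p_2$.
Its coefficients follow from $2p_2\cdot k_2=T_2$ and $2Q\cdot k_2=Q^2-h$.
With $\mu=h+T_1+T_2$ this gives
\[
\langle U_1\rangle_{\rm az}=s-\frac{s\mu+T_1T_2}{t}+\frac{2sT_1T_2}{t^2},
\]
and therefore
\begin{equation}\label{num}
\frac{\langle U_1U_2\rangle_{\rm az}}{t}
=\frac{s(s+\mu-2t)+T_1T_2(1-2s/t)}{t}
-\frac{\partial}{\partial t}\,
\frac{s(s-t)(t^2-\mu t+T_1T_2)}{t^2}.
\end{equation}
At fixed $T_i$ the variable $t$ runs from the larger root of
$t^2-\mu t+T_1T_2$ up to $s$, so the last term integrates to zero. In $F_-$
the numerator is $n=s(U_1+U_2+\mu-s)$. By the symmetry $1\leftrightarrow2$
it may be replaced by $s(s+\mu-2t)$.

Now define $K_{ij}(t)=\int_{\mathcal R(t)}dT_1dT_2\,D_1^{-i}D_2^{-j}$ and
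substitute $T_i=D_i-1$:
\begin{align}
s^2F_+&=\int_h^s\frac{dt}{t}
\Big\{\Big[\Delta(s)-\frac{2s}{t}\Delta(t)\Big]K_{22}
+2\Big(s-1+\frac{2s}{t}\Big)K_{12}
+\Big(1-\frac{2s}{t}\Big)K_{11}\Big\},\label{Fp1}\\
sF_-&=\int_h^s\frac{dt}{t}\big\{(s-\dot\Delta)K_{22}+2K_{12}\big\}.
\label{Fm1}
\end{align}
The region $\mathcal R(t)$ is $1\le D_1\le D$,
$1\le D_2\le(\Delta-aD_1)/(a-D_1)$. Integrating the logarithm of this upper
limit against $dD_1/D_1$ shows that $K_{11}$ is the function $K$ of
Eq.~(\ref{K}). The other two integrals need only partial fractions. One
finds
\begin{equation}\label{moments}
\dot K=\frac{\Lambda\dot\Delta}{\Delta}-\frac{2(\ell+\lambda)}{a},\qquad
\frac{2K_{12}}{t}=\dot K-\frac{h\Lambda}{\Delta},\qquad
\frac{K_{22}}{t}=\frac{t-h}{\Delta}-\frac{h\Lambda}{\Delta^2}.
\end{equation}
For the moment let $J$ and $M$ be defined by
\begin{equation}\label{JM}
\dot J=\Lambda/\Delta,\qquad \dot M=K/t,\qquad J(h)=M(h)=0 .
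\end{equation}
With $\dot\Lambda=2/D+1/t$, the following rational identities hold:
\begin{gather}
\dot\Delta^2=4\Delta-h(4-h),\qquad
\frac{\dot\Lambda\dot\Delta}{\Delta}
=\frac2D+\frac{2-h}{t}-\frac{(4-h)(t-h)}{\Delta},\label{id1}\\
\frac{h\dot\Lambda-(t-h)\dot\Delta}{\Delta}=\frac2D+\frac ht-2 .\label{id2}
\end{gather}
Differentiating (\ref{C}) and using (\ref{id1}) gives $\dot C=K_{22}/t$.
When (\ref{moments}) is inserted into (\ref{Fp1}), the terms
$\Lambda/(t\Delta)$ cancel. In (\ref{Fm1}) we use (\ref{id2}) in addition.
The two integrands are then the $t$ derivatives of
\begin{gather*}
\Delta(s)\,C+(s-1)(K-hJ)+\frac{2sK}{t}+M-2s(t-h-h\lambda),\\
sC+K-hJ+2\ell+h\lambda-\frac{h\Lambda}{\Delta}-2(t-h),
\end{gather*}
respectively. Both expressions vanish at $t=h$. Their values at $t=s$ give
(\ref{Fplus}) and (\ref{Fminus}).

It remains to solve (\ref{JM}). We have $\Delta=(D-\omega_+)(D-\omega_-)$,
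and at $D=\omega_\pm$ the other two arguments are $x_1=\omega_\pm^{-2}$ and
$x_3=\omega_\pm^3$. Partial fractions give (\ref{J}) at once. For $M$ we
integrate by parts, $M=\lambda K-\int\lambda\,dK$, and write the product
$\ell\lambda$ in terms of squares, as usual~\cite{Lewin}:
\[
\lambda\,dK=\log^2\!x_1\;d\log\frac{\Delta^2}{a^3}
+\big(\log^2\!x_2-\log^2\!x_3\big)\,d\log\frac\Delta a .
\]
Up to factors independent of $t$,
\[
a\propto1+hx_1\propto1+\frac{x_2}{h},\qquad
\frac\Delta a\propto
\frac{(1-x_3/\omega_+^3)(1-x_3/\omega_-^3)}{(1-x_3/h^2)(1-x_3/h)} .
\]
Every term is thus of the form $f_3$, and (\ref{M}) follows.

\paragraph{4.}
We turn to the recoil-mass spectrum. Fix $0<s_\nu<(\sqrt s-m_H)^2$ and write
\[
A_{1,2}=A\pm y,\qquad A=1+\tfrac12(s+s_\nu-h),\qquad
y=y_0\cos\theta,\qquad y_0^2=sp^2=(A-1)^2-n .
\]
Then $X=A^2-y^2$ and $ds_1ds_2=ds_\nu\,dy$. The discriminant factorizes:
\[
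\kappa=(y_1^2-y^2)(y_2^2-y^2),\qquad y_{1,2}^2=A^2-(1\pm\sqrt n)^2,\qquad
b\equiv\tfrac12(y_1^2+y_2^2)=A^2-1-n .
\]
Since $y_1^2-y_0^2=2(A-1-\sqrt n)>0$, we have $0<y_0<y_1<y_2$.

Let a bar denote $\int_0^y dy$, and a prime $\partial/\partial X$ at fixed
$n$. The spectrum $d\sigma/ds_\nu$ for $|\cos\theta|<c$ is given by the
right-hand side of (\ref{start}), with each $G$ replaced by $2\bar G$ at
$y=c\,y_0$. Any other angular interval follows from the same primitives.
They are
\begin{align}
\bar G_S&=\frac y6\Big[n+(A-1)^2-\frac{y^2}{3}\Big],\label{barS}\\
\bar G_I&=A^2I_0-I_2+3y-A_1\log A_1+A_2\log A_2
+\Li_2(-s_1)-\Li_2(-s_2),\label{barI}\\
\bar G_+&=-A^3y_0^2P_2-\frac A2\big[(2A-1)^2-n\big]P_1
+\frac{2-A}{4}I_0+\frac{2-3A}{4}\,y\Phi\nonumber\\
&\quad+\frac y2\big[(2-A)(X+A^2)-A(1-n)\big]\Phi',\label{barP}\\
\bar G_-&=n\Big[-Ay_0^2P_2+\frac{2-3A}{2}P_1+\frac{2-A}{2}\,y\Phi'
+AN_2\Big].\label{barM}
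\end{align}
Here $N_1=\log(A_1/A_2)/(2A)$ and $N_2=(N_1+y/X)/(2A^2)$, while
\begin{align}
2y_1^2y_2^2\,P_1&=2y+2(n-1)N_1-I_2-y(2b-y^2)\Phi ,\label{P1}\\
-2y_1^2y_2^2\,P_2&=4bP_1+\tfrac12I_0+\tfrac32y\Phi+y(2b-y^2)\Phi'
+2(n-1)N_2 .\label{P2}
\end{align}

Only two new functions appear, $I_0=\bar\Phi$ and $I_2=\overline{y^2\Phi}$.
Let $\KK$, $\KK'$ and $\EE$ be the complete elliptic integrals of modulus
$k=y_1/y_2$. Define $|u|<\KK$ and $0<u_0<2\KK$ by $\sn u=y/y_1$ and
$\cn u_0=(1-\sqrt n)/A$, and put
\[
\varphi=\frac{\pi u}{2\KK},\qquad \varphi_0=\frac{\pi u_0}{2\KK},\qquad
\gamma=\frac{\pi\KK'}{2\KK},\qquad
c_m=\frac{4(1-\cos m\varphi_0)}{m\sinh m\gamma}.
\]
With $m$ running over the positive odd integers,
\begin{align}
I_0&=\frac{2\KK}{\pi y_2}\sum_m c_m\frac{\sin m\varphi}{m},\label{I0}\\
I_2&=y_2^2\Big(1-\frac\EE\KK\Big)I_0
-\frac{\pi y_2}{\KK}\sum_m\sum_{l\ge1}\frac{l\,c_m}{\sinh2l\gamma}
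\left[\frac{\sin(2l+m)\varphi}{2l+m}+\frac{\sin(2l-m)\varphi}{2l-m}\right].
\label{I2}
\end{align}
The series converge geometrically in each index, at a rate set by the nome
$e^{-2\gamma}$. Because
$\sum_{j\ge1}x^j/(j^2\sinh j\gamma)=2\sum_{j\ge0}\Li_2(e^{-(2j+1)\gamma}x)$,
the function $I_0$ is a combination of elliptic dilogarithms, of the kind
familiar from the two-loop sunrise diagram~\cite{sunrise}.

We first derive (\ref{barS})--(\ref{P2}). Give the two $W$ propagators
separate squared masses $w_i$, so that $D_i=w_i+T_i$ and $A_i=w_i+s_i$. With
$Y=w_1w_2$, Eq.~(\ref{Phi}) holds for $v=X+Y-n$ and $\kappa=v^2-4XY$.
Equivalently,
\[
\Phi=\int_0^1\frac{dx}{\mathcal E},\qquad
\mathcal E=xX+(1-x)Y-nx(1-x)>0 .
\]
Differentiation under the integral produces total derivatives in two
combinations:
\begin{align*}
2Y\partial_Y\Phi+v\,\partial_X\Phi+\Phi
&=-\Big[\frac{x}{\mathcal E}\Big]_0^1=-\frac1X,\\
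(\partial_XX\partial_X-\partial_YY\partial_Y)\Phi
&=-\Big[\frac{x(1-x)}{\mathcal E^2}\Big]_0^1=0 .
\end{align*}
From (\ref{averages}), $G_-=n\,\partial_{w_1}\partial_{w_2}\Phi$ and
$G_+=\partial_{w_1}\partial_{w_2}G_I=\partial_{w_1}\partial_{w_2}(X\Phi)$,
since no other term of $G_I$ depends on both masses. At $w_i=1$,
\[
\partial_{w_1}\partial_{w_2}
=\partial_XX\partial_X+\partial_YY\partial_Y+2A\,\partial_X\partial_Y .
\]
The two identities eliminate all derivatives in $Y$ and leave
\begin{equation}\label{Gpm}
G_+=\Phi+\big[X(2X-Av)\Phi'-AX\Phi\big]',\qquad
G_-=n\big[(2X-Av)\Phi'-A\Phi-A/X\big]' .
\end{equation}

Now take $P_1=\overline{\Phi'}$, $P_2=\overline{\Phi''}$ and
$N_j=\overline{X^{-j}}$ as definitions. For any function $f(X)$ we have
$d(yf)/dy=f-2y^2f'$. Moreover $2X-Av=-Ay_0^2-(2-A)y^2$. With these two
rules, the $y$ derivatives of (\ref{barP}) and (\ref{barM}) reproduce
(\ref{Gpm}), and both expressions vanish at $y=0$. Eqs.~(\ref{barS}) and
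(\ref{barI}) follow directly from (\ref{averages}) and (\ref{GI}).

Differentiating (\ref{Phi}) gives
\[
\kappa\Phi'+(b-y^2)\Phi=1+\frac{n-1}{X},
\]
which can be rewritten as
\[
2y_1^2y_2^2\,\Phi'+y^2\Phi+\frac{d}{dy}\big[y(2b-y^2)\Phi\big]
=2+\frac{2(n-1)}{X}.
\]
The integral of this equation is (\ref{P1}). Eq.~(\ref{P2}) is the
derivative of (\ref{P1}) with respect to $A^2$ at fixed $y$ and $n$, after
use of $\overline{y^2\Phi'}=(I_0-y\Phi)/2$.

To prove the series, note that $\sqrt\kappa=y_1y_2\cn u\dn u$ and
$\Phi\,dy=L\,du/y_2$. The function $\Omega(u)=v+\sqrt\kappa$ has periods
$4\KK$ and $2i\KK'$, and $L=\log[\Omega(u)/\Omega(u+2\KK)]$. Its poles can
only lie at those of $\sn u$. The shift formulae for Jacobi functions give
\[
\Omega(i\KK'+\tau)=A^2+1-n-y_2^2\,\frac{1+\cn\tau\dn\tau}{\sn^2\tau}.
\]
This has a double pole at $\tau=0$ and is regular at $\tau=2\KK$, so it has
exactly two zeros per period cell. They are $\tau=\pm u_0$, because
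$\sn u_0=y_2/A$ and $\dn u_0=(1+\sqrt n)/A$. An elliptic function is fixed
by its zeros and poles up to a constant factor. Hence
\[
\Omega\propto
\frac{\Theta(\varphi-\varphi_0)\,\Theta(\varphi+\varphi_0)}
{\Theta(\varphi)^2},\qquad
\Theta(\varphi)=\prod_{j\ge0}\big(1-e^{-(2j+1)\gamma+i\varphi}\big)
\big(1-e^{-(2j+1)\gamma-i\varphi}\big).
\]
For real $\varphi$, expanding the logarithms gives
$\log\Theta=-\sum_{j\ge1}\cos j\varphi/(j\sinh j\gamma)$. The even harmonics
cancel in $L$, and
\[
L=\sum_{m\ \rm odd}c_m\cos m\varphi .
\]
Termwise integration yields (\ref{I0}). It also yields (\ref{I2}) if we
insert the classical expansion
\[
\frac{y^2}{y_2^2}=1-\dn^2u=1-\frac\EE\KK
-\frac{\pi^2}{\KK^2}\sum_{l\ge1}\frac{l\cos2l\varphi}{\sinh2l\gamma}.
\]
All these series converge absolutely and uniformly in $\varphi$.

\paragraph{5.}
The total interference term is $\sigma_I=\sigma_0\eta_I\re\mathcal Z/s^2$,
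with $\mathcal Z=\int ds_1ds_2\,G_I/(s_\nu-z)$. It can be computed without
integrating over the elliptic functions of the spectrum. For
$0<s_1<s-h$ let
\begin{gather*}
\nu_{\max}=\frac{s_1(s-h-s_1)}{s-s_1},\qquad B=1+s-\frac{hs}{s-s_1},\qquad
X_\nu=A_1(s-h-s_1+1+\nu),\\
q_\nu(R)=R^2-(X_\nu+1-s\nu)R+X_\nu .
\end{gather*}
Let $\rho_\pm$ be the roots of $q_z$, and define the combination of
dilogarithms
\[
\mathcal F(x)=\int_1^x\frac{\log R\;dR}{q_z(R)}
=\frac{f_2(x,1/\rho_+)-f_2(x,1/\rho_-)}{\rho_+-\rho_-}.
\]
Then, for any $\Gamma_Z>0$,
\begin{align}
\mathcal Z=V+\int_0^{s-h}ds_1\Big\{&
\Big(1-\frac{2A_1}{s_1}\log A_1\Big)\log\Big(1-\frac{\nu_{\max}}{z}\Big)
\nonumber\\
&+X_z\big[\mathcal F(A_1)+\mathcal F(B)-\mathcal F(X_0)\big]\Big\},
\label{Ztot}
\end{align}
where, with the functions of paragraph 3 at $t=s$,
\begin{equation}\label{V}
V=sM-\tfrac12\dot\Delta K-\tfrac12h(4-h)J+3(D\ell-s+h).
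\end{equation}

For the derivation fix $s_1$. By (\ref{region}), $\nu=s_\nu$ runs from $0$
to $\nu_{\max}$, and $X=X_\nu$. The two logarithms in (\ref{GI}) contribute
equally to $\mathcal Z$ by symmetry, which accounts for the first term in
the braces. In the term $X\Phi$ we use $X_\nu=X_z+(\nu-z)A_1$.

The part without a pole is $V=\int ds_1ds_2\,A_1\Phi$. By symmetry $A_1$
may be replaced by $A_2=D_2+s-t$, and (\ref{measure}) gives
\[
V=\int_h^s\frac{dt}{t}\big[(s-t)K+K_{10}\big],\qquad
\frac{K_{10}}{t}=\ell-\frac ha(\ell+\lambda).
\]
The term $sK/t$ integrates to $sM$. By (\ref{moments}) and (\ref{id1}), the
last three terms of (\ref{V}) are a primitive of $K_{10}/t-K$ that vanishes
at $t=h$. This proves (\ref{V}).

For the pole part, let $R_\pm=(v\pm\sqrt\kappa)/2>0$ be the roots of
$q_\nu$, so that $\Phi=\log(R_+/R_-)/(R_+-R_-)$. Since $q_\nu$ is linear in
$\nu$, we have $\partial_\nu q_\nu(R)=-q_z(R)/(\nu-z)$ at $R=R_\pm$.
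Differentiating $q_\nu(R_\pm)=0$ therefore gives
\[
\frac{dR_\pm}{q_z(R_\pm)}=\pm\frac{d\nu}{(\nu-z)(R_+-R_-)},\qquad
\frac{\Phi\,d\nu}{\nu-z}=d\mathcal F(R_+)+d\mathcal F(R_-).
\]
The roots are $\{1,X_0\}$ at $\nu=0$ and $\{A_1,B\}$ at $\nu=\nu_{\max}$,
which yields (\ref{Ztot}).

No branch cut is crossed, because $q_z$ has no real root. Indeed, as
$\im z\ne0$, such a root would be a common zero of $q_0$ and
$\partial_\nu q_\nu$. But at the zeros $1$ and $X_0$ of $q_0$, the
polynomial $\partial_\nu q_\nu$ takes the positive values $s$ and
$A_1[(s-s_1)(s-s_1-h)+h]$.

All arguments in (\ref{Ztot}) are rational in $s_1$ and in
$\rho_+-\rho_-$, which is the square root of a quartic in $s_1$. Thus
$\mathcal Z$ consists of iterated integrals of length at most three on one
fixed curve, which is generically elliptic. Such integrals are the subject
of the theory of elliptic polylogarithms~\cite{eMPL}. We have not reduced
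(\ref{Ztot}) to a standard basis of these functions.

\paragraph{6.}
As an illustration, Eq.~(\ref{Fplus}) can be compared with the numerical
phase-space integration of Ref.~\cite{Zhang} at $\sqrt s=250$~GeV. With
$m_W=m_Z\cos\theta_W$ and the weak coupling fixed by $\alpha(m_Z)$ and
$\sin^2\theta_W$, the inputs of that paper correspond to
$\sigma_0=147.0$~fb, $h=2.44787$ and $s=9.77739$. An evaluation by hand
gives $J\simeq0.78093$, $K\simeq4.0770$ and $M\simeq2.039$, hence
$\sigma_{WW}\simeq7.95$~fb. The value quoted there is $7.950$~fb.

The closed form also fixes the constant that accompanies the logarithm at
high energies. For $m_H=2m_W\sin(\vartheta/2)$ with $0<\vartheta<\pi$,
\begin{equation}\label{asy}
F_\pm=\log\frac{s}{m_H^2}-2
+\frac{2}{4-h}\left[\log h-\frac{2\Cl_2(\vartheta)}{\sin\vartheta}\right]
+O\Big(\frac{\log^2s}{s}\Big),
\end{equation}
where $\Cl_2$ is the Clausen function. By (\ref{Fplus})--(\ref{C}), only
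$J(\infty)=2\Cl_2(\vartheta)/\sin\vartheta$ has to be shown. The inversion
formula of the dilogarithm gives
$f_2(x,\zeta)-\frac12\log^2x\to\Li_2(1/\zeta)$ as $x\to\infty$. With
$\omega=e^{i\vartheta}-1$ we obtain
\[
J(\infty)\sin\vartheta=\im\big[\Li_2(\omega^{-2})+2\Li_2(\omega)\big].
\]
The right-hand side vanishes at $\vartheta=\pi$. Its derivative is $-\log h$,
because $1-\omega^{-2}=(1-\omega)/h$. It therefore equals
$2\Cl_2(\vartheta)$. The same function occurs in the two-loop vacuum
diagram with masses $m_W,m_W,m_H$~\cite{DT}.

The third term of (\ref{asy}) is absent from the high-energy approximation
quoted in Ref.~\cite{KKZ}. For $m_H=125$~GeV it is about $-1.04$. That
approximation thus exceeds the Born cross section by an amount which tends
to about $150$~fb as the energy grows.

Beam polarization needs no further integrals. For $e^-_Le^+_R$ one sets
$g_R=0$ in (\ref{start}) and multiplies by four. For $e^-_Re^+_L$ only the
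$g_R^2$ term is kept, again multiplied by four.

The same is true for $e^+e^-\to He^+e^-$. Replace $m_W$ by $m_Z$ in the
units and in $\sigma_0$, and let $s_\nu$ stand for the squared mass of the
final $e^+e^-$ pair. The distribution of Ref.~\cite{KKZ2} is then
(\ref{start}) with the square bracket replaced by
\[
4(g_L^4+g_R^4)\Big[G_++\frac{2}{s-1}\re\frac{G_I}{s_\nu-z}\Big]
+8g_L^2g_R^2\,G_-
+\frac{4(g_L^2+g_R^2)^2\,G_S}{(s-1)^2\,|s_\nu-z|^2}.
\]
Its mass spectrum and its total interference term follow from
paragraphs 4 and 5, and the total $ZZ$ fusion cross section is
\begin{equation}
\sigma_{ZZ}=\frac{G_F^3m_Z^4}{\sqrt2\,\pi^3}
\big[(g_L^4+g_R^4)\,F_++2g_L^2g_R^2\,F_-\big].
\end{equation}

\end{document}
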